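\documentclass[11pt]{amsart}

\usepackage{amssymb, mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{exa}[thm]{Example}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\card}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Fano blowups of K-semistable varieties]{Fano blowups of K-semistable varieties and of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

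\begin{document}

\begin{abstract}
Let $\tilde X$ be obtained from a K-semistable Fano manifold $X$ of dimension $n$ by blowing up $s$ transverse submanifolds with nef normal bundles, at most $k$ of which pass through any point.
We prove that if $-K_{\tilde X}$ is nef, then $(-K_{\tilde X})^n\le(1-\frac{s}{9k})(-K_X)^n$.
Hence $s\le9k\le9n/2$, and this is sharp.
As the main application, we prove the conjectured bound $\rho\le9n/2$ on the Picard number, with its equality case, for all Fano blowups of rational homogeneous spaces along arbitrary transverse centers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The Picard number of a complex Fano manifold is bounded in terms of its dimension $n$ \cite{KMM}, and a basic problem in the classification is to find the best bound.
The expected answer is $9n/2$, the value for a product of del Pezzo surfaces of degree one \cite[Remark~9]{CasSurvey}.
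This bound holds for $n=3$ by Mori and Mukai \cite{MM} and for $n=4$ by Casagrande \cite{Cas24}.
Toric Fano varieties satisfy $\rho\le2n$ \cite{Cas06,HN}.
The recent proof of the generalized Mukai conjecture \cite{OpenAI} gives $\rho\le n$ when there is no rational curve of anticanonical degree one, a condition that fails for every blowup along a center of codimension two.

Blowups along many centers are the main source of Fano manifolds with large Picard number.
In dimension four, they occur in Casagrande's structure theorems \cite{Cas25}, and Secci constructs Fano blowups of cubic fourfolds along eight planes \cite{Secci}.
In every dimension, Masamura determines when the blowup of a Grassmannian along transverse sub-Grassmannians is Fano \cite[Theorem~1.1]{Mas}.
His examples include the blowup of a quadric fourfold along seven planes.
The general question behind these works is how many centers can be blown up before the anticanonical divisor loses its positivity.
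For $s$ points in $\PP^2$, the answer is contained in the formula $K^2=9-s$.

We extend this formula, as a sharp inequality, to all K-semistable Fano manifolds.
We then deduce the bound $9n/2$ for Fano blowups of rational homogeneous spaces.

We work over $\CC$.
Let $X$ be a smooth projective variety of dimension $n$, and let $Z_1,\dots,Z_s\subseteq X$ be smooth irreducible subvarieties of codimension $r_1,\dots,r_s\ge2$.
We call them \emph{transverse} if, at each point, the conormal spaces of those $Z_i$ that contain the point are linearly independent.
In this case, $\tilde X$ denotes the result of blowing them up one after another.

\begin{thm}[Theorem~\ref{thm:nine}]\label{intro:nine}
Let $X$ be a K-semistable Fano manifold of dimension $n$.
Let $Z_1,\dots,Z_s$ be transverse centers with nef normal bundles, and let $k\ge1$ be the largest number of them with a common point.
If $-K_{\tilde X}$ is nef, then
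\[
	\max\biggl\{\frac sk,\ \frac1n\sum_{i=1}^sr_i\biggr\}\le9\biggl(1-\frac{(-K_{\tilde X})^n}{(-K_X)^n}\biggr).
\]
In particular, $s\le9k$ and $\sum_ir_i\le9n$, and both inequalities are strict if $-K_{\tilde X}$ is also big.
\end{thm}

The bound $s\le9k$ involves neither the dimension nor the degree of $X$.
It is attained for every $k$ and every $n\ge2k$ (Example~\ref{exa:sharp}).
The theorem applies to all K\"ahler--Einstein Fano manifolds, and the centers may be, for instance, complete intersections of nef divisors or zero loci of regular sections of nef vector bundles.
Since $k\le n/2$, it gives $\rho(\tilde X)\le9\lfloor n/2\rfloor$ if moreover $\rho(X)=1$ and $\tilde X$ is weak Fano.

A rational homogeneous space is K-semistable, and all of its submanifolds have nef normal bundle.
For these spaces, we obtain the conjectured bound in its exact form, with no restriction on $\rho(X)$ or on the individual centers.
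We say that $\tilde X$ has a \emph{del Pezzo factor} if $\tilde X\cong S\times T$ for a del Pezzo surface $S$, where $T$ may be a point.

\begin{thm}[Proposition~\ref{prop:codim2} and Theorem~\ref{thm:hom}]\label{intro:hom}
Let $\tilde X$ be a Fano manifold obtained from a rational homogeneous space of dimension $n\ge1$ by blowing up $s$ transverse centers.
\begin{enumerate}
	\item If $\tilde X$ has no del Pezzo factor, then $\rho(\tilde X)<17n/4$, and at most $2n-1$ of the centers have codimension two.
	\item In all cases, $\rho(\tilde X)\le9n/2$ and $s\le4n$.
		If either is an equality, then $\tilde X$ is a product of del Pezzo surfaces of degree one.
	\item If $n$ is odd, then $\rho(\tilde X)\le(9n-7)/2$.
\end{enumerate}
\end{thm}

The bounds in (2) and (3) are attained by products of del Pezzo surfaces of degree one, with an extra factor $\PP^1$ in case (3).
Part (1) is an analogue in every dimension, for this class of varieties, of Casagrande's theorem that Fano fourfolds with $\rho>9$ are products \cite[Theorem~1.1]{Cas25}.
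We do not expect the constant $17/4$ to be optimal, but Masamura's quadric with seven planes attains the bound $2n-1$.

Some Fano manifolds arise from blowups only after flips \cite{AC,CCF}.
For general points in $\PP^n$, the blowups of Fano type are classified in \cite{AM}.
For arbitrary centers in general position, we prove a bound that is linear up to a logarithmic factor and needs no nefness.

\begin{thm}[Theorem~\ref{thm:psef}]\label{intro:psef}
Let $X$ be a rational homogeneous space of dimension $n$, and let $Z_1,\dots,Z_s$ be very general translates of smooth subvarieties whose codimensions lie between $2$ and $r$.
If $-K_{\tilde X}$ is pseudoeffective, then $s\le36\,n\log r$.
\end{thm}

We do not prove the bound $9n/2$ for all Fano manifolds.
Our estimate for a single center fails if either the K-semistability or the nefness of the normal bundle is dropped (Example~\ref{exa:needed}).

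The proof of Theorem~\ref{intro:nine} has two independent parts.
Let $p_i$ be the fraction of the anticanonical degree that is lost when $Z_i$ alone is blown up.
First, we decompose $(-K_X)^n$ into nonnegative terms indexed by the sets of centers with a common point.
This exhibits the $p_i$ as the probabilities of $s$ events, no more than $k$ of which occur together (Proposition~\ref{prop:depth}).
Second, we prove that $p_i\ge1/9$ (Proposition~\ref{prop:one}).
Here we apply the valuative criterion for K-semistability to the blowup of a submanifold, as Fujita does for a point \cite{Fuj18} and Li and Miao do for submanifolds with trivial normal bundle \cite{LiMiao}.
We control the volume function by differentiating sections in the normal directions, in the spirit of \cite{EKL}.
For Theorem~\ref{intro:hom}, we also construct a rational curve of degree at most $d$ that meets $d$ centers of codimension two.
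This generalizes the use of lines and conics in \cite[Section~3.3]{Mas}.
For Theorem~\ref{intro:psef}, we treat relative dimensions of subspaces as probabilities, a viewpoint taken from \cite{AKS}.

\subsubsection*{Organization of the paper}

Section~\ref{sec:setup} contains the decomposition of the anticanonical degree.
Section~\ref{sec:K} treats a single center and proves Theorem~\ref{intro:nine}.
Theorems~\ref{intro:hom} and~\ref{intro:psef} are proved in Section~\ref{sec:hom}.

\section{Preliminaries and successive blowups}\label{sec:setup}

This section compares the degree of a successive blowup with the degrees of the blowups along the individual centers.

\subsection{Notation and conventions}

Varieties are irreducible.
We use the same letter for a divisor and its pullbacks, and we write $\vol(D)$ for the volume of an $\RR$-divisor $D$.
For volumes and for nef and ample vector bundles, see \cite{Laz}.

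K-semistability enters only through the following case of the valuative criterion.

\begin{thm}[\cite{Fuj19,Li}]\label{thm:FL}
Let $X$ be a K-semistable Fano manifold of dimension $n$, and let $E$ be the exceptional divisor of the blowup of a smooth subvariety of codimension $r$.
Then
\[
	\int_0^\infty\vol(-K_X-tE)\,dt\le r\,(-K_X)^n.
\]
\end{thm}

We also use the following consequence of Casagrande's theorem on the Lefschetz defect.

\begin{thm}[{\cite[Theorem~1.1]{Cas12}}]\label{thm:defect}
Let $Y$ be a Fano manifold.
If some prime divisor of $Y$ is disjoint from four prime divisors with linearly independent classes, then $Y$ has a del Pezzo factor.
\end{thm}

Indeed, the curves in such a divisor span a subspace of codimension at least four in $N_1(Y)$.

\subsection{Successive blowups}

\begin{setting}\label{set:main}
Let $X$ be a Fano manifold of dimension $n$, and put $A=-K_X$.
Let $Z_1,\dots,Z_s$ be transverse smooth subvarieties of codimension $r_i\ge2$ whose normal bundles $N_i$ are nef, and put $a_i=r_i-1$.
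Let $\pi\colon\tilde X\to X$ be their successive blowup, and let $E_i$ be the exceptional divisor over $Z_i$.
For $x\in X$, put $I(x)=\{i\mid x\in Z_i\}$.
Finally, put
\[
	p_i=1-\frac{(A-a_iE_i)^n}{A^n}.
\]
\end{setting}

We recall some facts from \cite[Lemmas~2.3 and~2.4]{Mas} and their proofs.
The variety $\tilde X$ is the fiber product of the blowups $\Bl_{Z_i}X$ over $X$, so the order of the centers is irrelevant.
The divisor $E_i=\pi^{-1}(Z_i)$ is pulled back from $\Bl_{Z_i}X$, and
\[
	-K_{\tilde X}=A-\sum_ia_iE_i,\qquad\rho(\tilde X)=\rho(X)+s.
\]
\'Etale locally, $\pi$ is a product of blowups of affine spaces at their origins and an identity map.
Hence $\sum_iE_i$ has simple normal crossings, and the normal bundle of each successive center is the pullback of $N_i$.

\begin{lem}\label{lem:box}
In Setting~\ref{set:main}, let $H$ be an $\RR$-divisor on $X$ such that $H-\sum_ia_iE_i$ is nef.
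Then $H-\sum_it_iE_i$ is nef whenever $0\le t_i\le a_i$ for all $i$.
\end{lem}

\begin{proof}
By convexity, we may assume that $t_i\in\{0,a_i\}$.
We remove the centers one at a time.
Thus let $Z\subseteq Y$ be a smooth subvariety of codimension $r$ with nef normal bundle $N$, and let $D$ be an $\RR$-divisor on $Y$ such that $D-aE$ is nef on $\Bl_ZY$ for some $a>0$.
We have to show that $D$ is nef.

If a curve is not contained in $Z$, then $D$ is nonnegative on it, as one sees from its strict transform.
If $C$ is the normalization of a curve in $Z$, then the top self-intersection of $D-aE$ on $E\times_ZC$ is
\[
	ra^{r-1}D\cdot C-a^r\deg(N|_C)\ge0.
\]
Since $\deg(N|_C)\ge0$, we get $D\cdot C\ge0$.
\end{proof}

\begin{prop}\label{prop:depth}
In Setting~\ref{set:main}, assume that $-K_{\tilde X}$ is nef.
Then, for all real numbers $w_1,\dots,w_s\ge0$,
\[
	\sum_{i=1}^sw_ip_i\le\biggl(1-\frac{(-K_{\tilde X})^n}{A^n}\biggr)\max_{x\in X}\sum_{i\in I(x)}w_i.
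\]
\end{prop}

\begin{proof}
Put $D(t)=A-\sum_it_iE_i$ and $P(t)=D(t)^n$.
For $I\subseteq\{1,\dots,s\}$, let $P_I=\bigl(\prod_{i\in I}(-\partial/\partial t_i)\bigr)P$.
If the centers $Z_i$ with $i\in I$ have no common point, then $P_I=0$.
Otherwise,
\[
	P_I(t)=\frac{n!}{(n-\card I)!}\,D(t)^{n-\card I}\cdot\prod_{i\in I}E_i.
\]
The cycle $\prod_{i\in I}E_i$ is effective, so $P_I\ge0$ on the box $\prod_i[0,a_i]$ by Lemma~\ref{lem:box}.

Let $v_I$ be obtained from $P_I$ by putting $t_j=a_j$ for $j\notin I$ and integrating over $t_i\in[0,a_i]$ for $i\in I$.
Then $v_I\ge0$ and $v_\emptyset=(-K_{\tilde X})^n$.
We apply the identity $f(0)=f(a)+\int_0^a(-f')$ to $P$, once in all the variables and once in all the variables except $t_i$, which we fix at $a_i$.
This gives
\[
	A^n=\sum_Iv_I,\qquad(A-a_iE_i)^n=\sum_{I\not\ni i}v_I.
\]
Hence $p_iA^n=\sum_{I\ni i}v_I$, and
\[
	A^n\sum_iw_ip_i=\sum_{I\ne\emptyset}v_I\sum_{i\in I}w_i\le(A^n-v_\emptyset)\max_{x\in X}\sum_{i\in I(x)}w_i.\qedhere
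\]
\end{proof}

\section{Blowups of K-semistable Fano manifolds}\label{sec:K}

Our next goal is a lower bound for the numbers $p_i$ that is independent of all dimensions.

\subsection{Sections of symmetric powers}

For a vector bundle $N$, local sections of $\Sym^jN$ act on $\Sym N^\vee$ as fiberwise differential operators.
The next lemma shows that this action does not decrease the number of sections per unit of rank.
Its last step is a double counting of the kind used in Sperner theory.

\begin{lem}\label{lem:shadow}
Let $N$ be a vector bundle of rank $r$ on a smooth projective variety $Z$, and let $L,M$ be line bundles.
Let
\begin{gather*}
	U\subseteq H^0(\Sym^{i+j}N^\vee\otimes L),\qquad U'\subseteq H^0(\Sym^iN^\vee\otimes L\otimes M),\\
	\Theta\subseteq H^0(\Sym^jN\otimes M)
\end{gather*}
be subspaces such that $\Theta\cdot U\subseteq U'$ and $\Theta$ generates $\Sym^jN\otimes M$ at some point $z$.
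Then
\[
	\frac{\dim U}{\binom{i+j+r-1}{r-1}}\le\frac{\dim U'}{\binom{i+r-1}{r-1}}.
\]
\end{lem}

\begin{proof}
Choose local coordinates $x$ at $z$, and trivialize the bundles there.
A nonzero section $\sigma$ in $U$ or $U'$ becomes a series $\sum_\gamma x^\gamma\sigma_\gamma(y)$, where the $\sigma_\gamma$ are homogeneous polynomials in $y_1,\dots,y_r$.
Put $\nu(\sigma)=(\gamma,\alpha)$, where $\gamma$ is the lexicographically least index with $\sigma_\gamma\ne0$, and $\alpha$ is the lexicographically least exponent in $\sigma_\gamma$.
The sets $\nu(U)$ and $\nu(U')$ have $\dim U$ and $\dim U'$ elements.

Let $\sigma\in U$ with $\nu(\sigma)=(\gamma,\alpha)$, and let $\beta\le\alpha$ be a multi-index with $\card\beta=i$, where the inequality is componentwise.
Choose $\theta\in\Theta$ with value $\partial_y^{\alpha-\beta}$ at $z$.
Then $\nu(\theta\cdot\sigma)=(\gamma,\beta)$, so $(\gamma,\beta)\in\nu(U')$.

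Give the pair formed by $(\gamma,\alpha)$ and $(\gamma,\beta)$ the weight $\binom\alpha\beta=\prod_l\binom{\alpha_l}{\beta_l}$.
For fixed $\alpha$ and for fixed $\beta$, respectively, we have
\[
	\sum_{\card\beta=i}\binom\alpha\beta=\binom{i+j}{j},\qquad\sum_{\card\alpha=i+j}\binom\alpha\beta=\binom{i+j+r-1}{j}.
\]
Summing the weights in two ways gives $\binom{i+j}{j}\dim U\le\binom{i+j+r-1}{j}\dim U'$, which is equivalent to the assertion.
\end{proof}

\subsection{The degree lost at one center}

\begin{prop}\label{prop:one}
Let $X$ be a K-semistable Fano manifold of dimension $n$, and put $A=-K_X$.
Let $Z\subseteq X$ be a smooth subvariety of codimension $r\ge2$ with normal bundle $N$, and let $E\subseteq\Bl_ZX$ be the exceptional divisor.
Put $F(t)=1-\vol(A-tE)/A^n$.
Assume one of the following.
\begin{enumerate}
	\item The bundle $N$ and the divisor $A-(r-1)E$ are nef.
	\item The variety $X$ is homogeneous.
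\end{enumerate}
Then $F(\theta(r-1))\ge\theta^r/9$ for $0\le\theta\le1$.
If $r=3$, then also $F(2)\ge1/8$.
\end{prop}

\begin{proof}
We begin with the shape of the function $F$.

\begin{claim}\label{claim:concave}
There is a concave function $\Phi\colon[0,\infty)\to[0,\infty)$ such that $F(t)\le\Phi(t^r)$ for all $t\ge0$, with equality for $t\le r-1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:concave}]
In case (1), define $\Phi$ by
\[
	\Phi(t^r)=\frac n{A^n}\int_0^t\vol\bigl((A-uE)|_E\bigr)\,du.
\]
As long as $A-tE$ is big, $F'(t)$ is $n/A^n$ times its restricted volume along $E$ \cite[Corollary~C]{BFJ}, and afterwards $F$ is constant.
The restricted volume is at most the volume of the restriction, so $F(t)\le\Phi(t^r)$.
For $0\le t\le r-1$, the divisor $A-tE$ is nef, and both sides have derivative $n(A-tE)^{n-1}\cdot E/A^n$.

It remains to prove that $t^{1-r}\vol((A-tE)|_E)$ is nonincreasing.
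Let $0<u<t$ and $\varepsilon>0$ be rational.
As $N$ is nef and $A$ is ample, $\Sym^{(t-u)m}N\otimes\Oc_Z(\varepsilon mA)$ is globally generated for large divisible $m$.
Moreover,
\[
	H^0\bigl(E,m(A-tE)|_E\bigr)=H^0\bigl(Z,\Sym^{tm}N^\vee\otimes\Oc_Z(mA)\bigr).
\]
We apply Lemma~\ref{lem:shadow} to the complete spaces of sections and let $m\to\infty$.
The result is
\[
	t^{1-r}\vol\bigl((A-tE)|_E\bigr)\le u^{1-r}\vol\bigl(((1+\varepsilon)A-uE)|_E\bigr).
\]
Since the volume is continuous, letting $\varepsilon\to0$ finishes case (1).

In case (2), we show that $F(t)$ itself is a concave function of $t^r$.
Fix $m$, and put
\[
	W_j=H^0(X,\Ic_Z^j(mA)),\qquad U_j=W_j/W_{j+1}\subseteq H^0\bigl(Z,\Sym^jN^\vee\otimes\Oc_Z(mA)\bigr).
\]
The Lie derivative along a global vector field maps $W_{j+1}$ to $W_j$.
The induced map $U_{j+1}\to U_j$ is the action of the normal component of the vector field.
These normal components generate $N$, so $\dim U_j/\binom{j+r-1}{r-1}$ is nonincreasing in $j$ by Lemma~\ref{lem:shadow}.
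These ratios are the successive slopes of the polygon with vertices $\bigl(\binom{j+r-1}{r},\dim W_0/W_j\bigr)$, which is therefore concave.
Rescaling and letting $m\to\infty$ proves the claim.
\end{proof}

Put $p=F(r-1)$.
As $\Phi(0)=0$, the claim gives $F(\theta(r-1))\ge\theta^rp$, so it is enough to bound $p$.
A supporting line of $\Phi$ at $(r-1)^r$ provides numbers $b,c\ge0$ with
\begin{equation}\label{eq:support}
	p=b+c(r-1)^r,\qquad F(t)\le b+ct^r\quad(t\ge0).
\end{equation}
We may assume that $b<1$.
Then $c>0$, because $F(t)=1$ for large $t$.
By Theorem~\ref{thm:FL},
\[
	S\coloneqq\int_0^\infty(1-F(t))\,dt\le r.
\]

Suppose first that $r\le3$.
By \eqref{eq:support},
\[
	r\ge\int_0^\infty\max\{0,1-b-ct^r\}\,dt=\frac r{r+1}(1-b)\Bigl(\frac{1-b}c\Bigr)^{1/r},
\]
so $c\ge(1-b)^{r+1}/(r+1)^r$.
Put $\kappa=\bigl(\frac{r-1}{r+1}\bigr)^r$, which is $1/9$ for $r=2$ and $1/8$ for $r=3$.
Since $(r+1)\kappa\le1$, we obtain
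\[
	p\ge b+\kappa(1-b)^{r+1}\ge b+\kappa\bigl(1-(r+1)b\bigr)\ge\kappa.
\]

Suppose now that $r\ge4$.
Let $\Delta\subseteq\RR^n$ be the Okounkov body of $A$ on $\Bl_ZX$ for a flag that starts with $E$.
The first coordinate of a valuation vector is the order of vanishing along $E$, so $F(t)$ is the proportion of the volume of $\Delta$ that lies in $\{x_1\le t\}$; see \cite{LM,BC}.
Hence the centroid of $\Delta$ has first coordinate $S$.
By Gr\"unbaum's inequality \cite{Gru}, a closed half-space that contains the centroid of a convex body contains at least $1/e$ of its volume.
Thus
\[
	\frac1e\le F(S)\le F(r)\le b+cr^r\le\Bigl(\frac r{r-1}\Bigr)^rp.
\]
Therefore $p\ge e^{-1}(3/4)^4>1/9$.
\end{proof}

\subsection{The number of centers}

\begin{thm}\label{thm:nine}
In Setting~\ref{set:main}, assume that $s\ge1$, that $X$ is K-semistable, and that $-K_{\tilde X}$ is nef.
Put $k=\max_x\card{I(x)}$.
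Then
\[
	\max\biggl\{\frac sk,\ \frac1n\sum_{i=1}^sr_i\biggr\}\le9\biggl(1-\frac{(-K_{\tilde X})^n}{A^n}\biggr).
\]
\end{thm}

\begin{proof}
Each $A-a_iE_i$ is nef by Lemma~\ref{lem:box}, so $p_i\ge1/9$ by Proposition~\ref{prop:one}.
Transversality gives $\sum_{i\in I(x)}r_i\le n$ for every $x$.
Now apply Proposition~\ref{prop:depth}, first with $w_i=1$ and then with $w_i=r_i$.
\end{proof}

\begin{exa}\label{exa:sharp}
Let $X=(\PP^2)^k\times\PP^{n-2k}$.
In each of the first $k$ factors, take the nine base points of a general pencil of cubics, and let the centers be their preimages in $X$.
Then $-K_{\tilde X}$ is nef and $s=9k$.
If $n=2k$, then also $\sum_ir_i=9n$.
\end{exa}

\begin{exa}\label{exa:needed}
Blowing up a smooth rational curve $Z$ in a threefold lowers the anticanonical degree by $2A\cdot Z+2$.
In both of the following cases, $A-E$ is nef and $F(1)<1/9$.

Let $X=\PP_{\PP^2}(\Oc\oplus\Oc(2))$, and let $Z$ be a fiber over $\PP^2$.
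Then $F(1)=6/62$.
The normal bundle is trivial, but $X$ is not K-semistable.

Let $X$ be the blowup of $\PP^3$ along two disjoint lines, and let $Z$ be a nontrivial fiber of $X\to\PP^3$.
Then $F(1)=4/44$.
This $X$ is K\"ahler--Einstein, but $N\cong\Oc\oplus\Oc(-1)$ is not nef.
\end{exa}

\section{Fano blowups of rational homogeneous spaces}\label{sec:hom}

Theorem~\ref{thm:nine} bounds $\rho(\tilde X)-\rho(X)$.
To make room for $\rho(X)$, we show that a Fano blowup without a del Pezzo factor has far fewer than $9n/2$ centers of codimension two.

\subsection{Setting}

\begin{setting}\label{set:hom}
In Setting~\ref{set:main}, let $X=G/P$, where $G$ is a connected semisimple group and $P$ is a parabolic subgroup.
Assume that $n\ge1$ and that $\tilde X$ is Fano.
For each $i$, let $\Omega_i\subseteq\Omega_X$ be the $G$-invariant subbundle whose fiber at $x$ is spanned by the conormal spaces at $x$ of all translates $gZ_i$ through $x$.
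\end{setting}

The variety $X$ is K\"ahler--Einstein, hence K-semistable.
The nefness of the $N_i$ is automatic, since $T_X$ is globally generated.

\begin{lem}\label{lem:quotient}
In Setting~\ref{set:hom}, let $J$ be a set of indices.
\begin{enumerate}
	\item There is a $G$-equivariant morphism $q\colon X\to B_J$ onto a rational homogeneous space with $q^*\Omega_{B_J}=\sum_{i\in J}\Omega_i$.
		Each $Z_i$ with $i\in J$ is the preimage of a smooth subvariety of $B_J$.
	\item Put $n_J=\dim B_J$.
		Join $i,j\in J$ by an edge if $\Omega_i\cap\Omega_j\ne0$, and let $J_1,\dots,J_c$ be the connected components of this graph.
		Then $n_J=\sum_ln_{J_l}$.
\end{enumerate}
\end{lem}

\begin{proof}
The annihilator of $\sum_{i\in J}\Omega_i$ consists of the local vector fields that are tangent to all translates of the $Z_i$ with $i\in J$.
It is $G$-invariant and closed under the bracket.
It therefore corresponds to a Lie subalgebra that contains the Lie algebra of $P$, and so to a parabolic subgroup $Q\supseteq P$.
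Put $B_J=G/Q$.
The fibers of $q$ are connected and tangent to the closed submanifold $Z_i$, so $Z_i$ is a union of fibers.
This proves (1).

The Killing form identifies the fiber of $\Omega_i$ at the base point with the nilradical of a parabolic subalgebra.
This nilradical is the direct sum of its intersections with the simple ideals.
Each nonzero summand contains the highest root space of its ideal, for a fixed Borel subgroup of $P$.
Hence different components $J_l$ involve disjoint sets of simple ideals, which proves (2).
\end{proof}

\begin{lem}\label{lem:general}
In Setting~\ref{set:hom}, there is a dense open subset $\mathcal U\subseteq G^s$ with the following property.
If $(g_i)\in\mathcal U$ and $C\subseteq X$ is a curve contained in none of the $g_iZ_i$, then $C$ meets fewer than $A\cdot C$ of them.
\end{lem}

\begin{proof}
The fiber products of the blowups $\Bl_{g_iZ_i}X$ over $X$ form a proper family over $G^s$, which carries the divisor $A-\sum_ia_iE_i$.
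This divisor is ample on the fiber $\tilde X$ over the identity, hence on all fibers over an open neighborhood $\mathcal U$ \cite[Theorem~1.2.17]{Laz}.
Now intersect it with the strict transform of $C$.
\end{proof}

\subsection{Rational curves meeting the centers}

We need two standard facts about rational curves.
The second is the relative bend-and-break argument of \cite{KMM}.

\begin{lem}\label{lem:curves}
Let $q\colon X\to B$ be a $G$-equivariant morphism of rational homogeneous spaces, with $\dim B\ge1$.
\begin{enumerate}
	\item There is a morphism $f\colon\PP^1\to B$ such that $f^*T_B$ is a direct sum of line bundles of degree $1$ or $2$.
	\item Every morphism $f\colon\PP^1\to B$ has a lift $\tilde f\colon\PP^1\to X$ with $\deg\tilde f^*T_X\le\deg f^*T_B$.
\end{enumerate}
\end{lem}

\begin{proof}
The quantum product of two Schubert classes on $B$ is never zero \cite[Theorem~9.1]{FW}.
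Applied to two point classes, this gives a nonzero three-point Gromov--Witten invariant with two points and a Schubert variety as insertions.
For general translates of these, the invariant counts points of $\Mor(\PP^1,B)$ at which the evaluation map to $B^3$ meets their product transversely, in isolated points \cite[Lemma~14]{FP}.
For such a point $f$, sections of $f^*T_B$ take arbitrary values at two points and are determined by their values at three points.
This proves (1).

The morphism $q$ is Zariski locally trivial, so $f$ has lifts.
Choose a lift $\tilde f$ of least anticanonical degree.
The space of lifts that agree with $\tilde f$ at $0$ has dimension at least $\chi(\tilde f^*T_{X/B}(-1))=\deg\tilde f^*T_{X/B}$.
If this number were positive, the rigidity lemma would make these lifts degenerate to the sum of a lift and a nonzero effective cycle contracted by $q$.
That would contradict the minimality, so (2) follows.
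\end{proof}

The next lemma is a version for irreducible families of Lov\'asz's description of the Dilworth truncation \cite{Lov}.
We give a direct proof.

\begin{lem}\label{lem:planes}
Let $(T_u)$ be a family of subspaces of codimension two in a vector space $T$, parametrized by an irreducible variety, with $\bigcap_uT_u=0$.
Let $v\in T$ be general.
If $v$ and $w\in T$ are linearly dependent in $T/T_u$ for every $u$, then $w\in\CC v$.
\end{lem}

\begin{proof}
This is clear if $\dim T=2$.
Let $\dim T=m+1\ge3$, and let $\Lambda_u\subseteq\PP^m$ be the projectivization of $T_u$.
If the assertion fails, then $\PP^m$ is covered by lines that meet every $\Lambda_u$.
Choose a family $e\colon M\times\PP^1\to\PP^m$ of such lines, with $M$ smooth of dimension $m-1$ and $e$ generically \'etale.

Let $\ell$ be a general member.
For general $u$, the set $\ell\cap\Lambda_u$ is a single point.
This point varies with $u$, because $\bigcap_u\Lambda_u=\emptyset$.
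By irreducibility, we can choose $u$ so that $e$ is \'etale at the corresponding point $x$ of $M\times\PP^1$.
The closed set $e^{-1}(\Lambda_u)$ maps properly onto $M$, and its fiber over $[\ell]$ is $\{x\}$.
Hence it has dimension at least $m-1$ at $x$.
As $e$ is \'etale at $x$, this dimension is $m-2$, a contradiction.
\end{proof}

\begin{prop}\label{prop:codim2}
In Setting~\ref{set:hom}, assume that $\tilde X$ has no del Pezzo factor.
Then every nonempty set $J$ of indices with $r_i=2$ for all $i\in J$ satisfies $\card J\le2n_J-1$.
In particular, at most $2n-1$ centers have codimension two.
\end{prop}

\begin{proof}
Let $J$ be a minimal counterexample, and put $B=B_J$ and $b=n_J$.
Minimality gives $\card J=2b$.
For $i\in J$, let $\bar Z_i\subseteq B$ be the image of $Z_i$, and regard $\Omega_i$ as a subbundle of $\Omega_B$.

If $b=2$, then the $\bar Z_i$ are four points.
The preimage in $\tilde X$ of a curve that avoids them is disjoint from four of the $E_i$, contrary to Theorem~\ref{thm:defect}.
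Hence $b\ge3$.
It follows that every nonempty subset $J'\subseteq J$ satisfies
\begin{equation}\label{eq:sparse}
	\card{J'}\le3(n_{J'}-1).
\end{equation}
Indeed, $2b\le3(b-1)$, while a proper subset has $\card{J'}\le2n_{J'}-1$ and $n_{J'}\ge2$.

Let $f\colon\PP^1\to B$ be a general deformation of the morphism in Lemma~\ref{lem:curves}~(1).
It has the same splitting type.
Put $d=\deg f^*T_B\le2b$ and $V=H^0(f^*T_B)$, so that $\dim V=d+b$.
Since $H^1(f^*T_B(-2))=0$, the derivative $f'(t)$ at a general point $t$ is a general tangent vector of $B$.

Let $i\in J$.
Suppose that $t\in\PP^1$ and $g\in G$ are such that $f(t)\in g\bar Z_i$ and $f'(t)$ is not tangent to $g\bar Z_i$.
Evaluation at $t$ then defines, up to a scalar, a linear form
\[
	V\longrightarrow T_{B,f(t)}\big/\bigl(T_{g\bar Z_i,f(t)}+\CC f'(t)\bigr)\cong\CC.
\]
Let $\Xi_i\subseteq V^\vee$ be the set of all these forms.

\begin{claim}\label{claim:rado}
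For every $J'\subseteq J$, the span of $\bigcup_{i\in J'}\Xi_i$ has dimension at least $d-\card{J\setminus J'}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:rado}]
Let $V'\subseteq V$ be the common kernel of these forms, and let $c$ be the number of components of $J'$ in the sense of Lemma~\ref{lem:quotient}.
Fix a general $t$, put $v=f'(t)$, and let $w\in V'$.

For $i\in J'$, the vectors $v$ and $w(t)$ are dependent modulo the tangent space of every translate of $\bar Z_i$ through $f(t)$.
These translates form an irreducible family, because $\bar Z_i$ is irreducible and parabolic subgroups are connected.
Lemma~\ref{lem:planes}, applied to the dual of the fiber of $\Omega_i$, gives a scalar $\lambda_i$ such that $w(t)-\lambda_iv$ is annihilated by $\Omega_i$.
If $\Omega_i\cap\Omega_j\ne0$, then $\lambda_i=\lambda_j$, since $v$ is general.
Hence $w(t)$ lies in a subspace of dimension at most $b-n_{J'}+c$ that does not depend on $w$.

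Thus $V'$ generates a subsheaf of $f^*T_B$ of rank at most $b-n_{J'}+c$.
Its summands have degree at most two, so $\dim V'\le3(b-n_{J'}+c)$.
Summing \eqref{eq:sparse} over the components of $J'$ gives $\card{J'}\le3(n_{J'}-c)$.
Therefore
\[
	\codim V'\ge d-2b+3(n_{J'}-c)\ge d-\card J+\card{J'}.\qedhere
\]
\end{proof}

By the defect form of Rado's theorem on independent transversals \cite[Section~11.2]{Oxley}, Claim~\ref{claim:rado} yields a subset $I\subseteq J$ with $\card I=d$ and linearly independent forms $\xi_i\in\Xi_i$ for $i\in I$.
Let $\xi_i$ be defined by $(t_i,g_i)$.
The independence says that the evaluation map
\[
	\Mor(\PP^1,B)\times(\PP^1)^I\longrightarrow B^I
\]
is transverse to $\prod_{i\in I}g_i\bar Z_i$ at $(f,(t_i))$.
Hence, for every $(g'_i)_{i\in I}$ in a small analytic neighborhood of $(g_i)_{i\in I}$, some deformation of $f$ meets each $g'_i\bar Z_i$ and is contained in none of them.

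Choose such a tuple in the image of $\mathcal U\to G^I$, where $\mathcal U$ is given by Lemma~\ref{lem:general}.
Lift the deformed morphism by Lemma~\ref{lem:curves}~(2), and let $C\subseteq X$ be the image of the lift.
Then $A\cdot C\le d$, and $C$ meets the $d$ subvarieties $g'_iZ_i$ with $i\in I$ without lying in any of them.
For general $g'_j$ with $j\notin I$, the full tuple belongs to $\mathcal U$ and $C\not\subseteq g'_jZ_j$.
This contradicts Lemma~\ref{lem:general}.
\end{proof}

\subsection{The Picard number}

We now combine Proposition~\ref{prop:codim2} with the degree estimates.

\begin{thm}\label{thm:hom}
In Setting~\ref{set:hom}, the following hold.
\begin{enumerate}
	\item If $\tilde X$ has no del Pezzo factor, then
		\[
			\rho(\tilde X)\le\frac{227n-28}{54}<\frac{17n}4,\qquad s\le\frac{94n-11}{27}<\frac{7n}2.
		\]
	\item We have $\rho(\tilde X)\le9n/2$ and $s\le4n$.
		If either is an equality, then $\tilde X$ is a product of del Pezzo surfaces of degree one.
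	\item If $n$ is odd, then $\rho(\tilde X)\le(9n-7)/2$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume first that $\tilde X$ has no del Pezzo factor.
Let $s_2$ and $s_3$ be the numbers of centers with $r_i=2$ and with $r_i\ge3$.
By Lemma~\ref{lem:box} and Proposition~\ref{prop:one}, we have $r_ip_i\ge2/9$ in the first case and $r_ip_i\ge3/8$ in the second.
Propositions~\ref{prop:depth} and~\ref{prop:codim2} give
\begin{equation}\label{eq:two}
	\frac29s_2+\frac38s_3\le n,\qquad s_2\le2n-1.
\end{equation}

Let $Q\supseteq P$ be the subgroup generated by $P$ and the parabolic subgroups $P'\supseteq P$ with $P'/P\cong\PP^1$.
Put $B=G/Q$ and $b=\dim B$.
Then $\rho(X)-\rho(B)\le n-b$.
The extremal rays of $X$ that survive on $B$ have contractions with fibers of dimension at least two.
If we contract these rays on $B$ one at a time, then at each step the corresponding fiber in $X$ maps finitely into a fiber of that step.
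So each step lowers the dimension by at least two, and $\rho(B)\le b/2$.
Hence $\rho(X)\le n-b/2$.

Let $r_i\ge3$.
For small $\varepsilon>0$, the divisor $(1-\varepsilon)A-a_iE_i$ is nef by Lemma~\ref{lem:box}.
As $a_i\ge2$, a curve of anticanonical degree two that meets $Z_i$ is contained in $Z_i$.
This applies to the fibers of each $X\to G/P'$, so $Z_i$ is the preimage of a subvariety of $B$.
By transversality, the codimensions of such centers through a point add up to at most $b$.
Proposition~\ref{prop:depth}, with $w_i=r_i$ for these centers and $w_i=0$ for the others, gives $3s_3/8\le b$.
Together with \eqref{eq:two}, this yields
\begin{align*}
	\rho(\tilde X)&\le n+s_2+\frac{13}{16}s_3\le\frac{19}6n+\frac{14}{27}s_2\le\frac{227n-28}{54},\\
	s&=s_2+s_3\le\frac83n+\frac{11}{27}s_2\le\frac{94n-11}{27}.
\end{align*}
This proves (1), and also (2) with strict inequalities in the present case.

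We check (3) in the same case.
For $n\ge7$, it follows from $(227n-28)/54<(9n-5)/2$.
By Theorem~\ref{thm:defect}, at most four centers are pairwise disjoint.
For $n=5$, the centers with $r_i\ge3$ are pairwise disjoint, so $\rho(\tilde X)\le5+9+4=18$.
For $n=3$, all centers are pairwise disjoint, so $\rho(\tilde X)\le7$.
For $n=1$, we have $\tilde X=\PP^1$.

Finally, let $\tilde X=S\times T$ with $S$ a del Pezzo surface.
Since $\Pic\tilde X=\Pic S\oplus\Pic T$, the morphism $\pi$, which is defined by a multiple of $A$, is the product of birational morphisms $S\to S_0$ and $T\to T_0$.
The factors of $X=S_0\times T_0$ are rational homogeneous.
Each center has the form $\{x\}\times T_0$ or $S_0\times Z$, and there are at most $\rho(S)-1\le8$ of the first form.
Restricting over a general point of $S_0$, we see that $T$ is the blowup of $T_0$ along the transverse centers $Z$, and it is Fano.
Since $\rho(S)\le9$, with equality only in degree one, (2) and (3) follow by induction on $n$.
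\end{proof}

\subsection{Centers in general position}

We end with a bound that also covers blowups of Fano type and blowups that become Fano after flips.
General translates of smooth subvarieties of $G/P$ are transverse by Kleiman's theorem.

\begin{thm}\label{thm:psef}
Let $X=G/P$ have dimension $n$, and let $Z_1,\dots,Z_s\subseteq X$ be smooth subvarieties of codimension $2\le r_i\le r$.
Let $\tilde X$ be the blowup along $g_1Z_1,\dots,g_sZ_s$ for a very general $(g_i)\in G^s$.
If $-K_{\tilde X}$ is pseudoeffective, then $s\le36\,n\log r$.
\end{thm}

\begin{proof}
Let $U$ and $W$ be subspaces of an irreducible representation $V$ of $G$.
Choose a Hermitian form invariant under a maximal compact subgroup $K$, and let $\Pi_U,\Pi_W$ be the orthogonal projections.
For $g\in K$, we have $\dim(U\cap gW)\le\tr(\Pi_U\,g\,\Pi_W\,g^{-1})$.
By Schur's lemma, the average of this trace over $K$ is $\dim U\dim W/\dim V$.
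By induction and semicontinuity, any subspaces $W_1,\dots,W_s\subseteq V$ therefore satisfy
\begin{equation}\label{eq:schur}
	\frac{\dim\bigcap_ig_iW_i}{\dim V}\le\prod_i\frac{\dim W_i}{\dim V}
\end{equation}
for all $(g_i)$ in a dense open subset of $G^s$.

Put $A=-K_X$, $a_i=r_i-1$, $\theta=1-1/r$, and
\[
	D=A-\theta\sum_ia_iE_i=\frac1rA+\theta(-K_{\tilde X}).
\]
As $-K_{\tilde X}$ is pseudoeffective, $\vol(D)\ge r^{-n}A^n$.

For $m$ divisible by $r$, the representation $V=H^0(X,mA)$ is irreducible by the Borel--Weil theorem.
Put $W_i=H^0(X,\Ic_{Z_i}^{m\theta a_i}(mA))$, so that $H^0(\tilde X,mD)=\bigcap_ig_iW_i$.
Since $(g_i)$ is very general, \eqref{eq:schur} holds for all these $m$.
By case (2) of Proposition~\ref{prop:one},
\[
	\lim_{m\to\infty}\frac{\dim W_i}{\dim V}\le1-\frac{\theta^{r_i}}9\le1-\frac1{36}.
\]
Hence $r^{-n}\le\vol(D)/A^n\le e^{-s/36}$, which is the assertion.
\end{proof}

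\end{document}
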